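# All ground-state correlation functions of the half-infinite massive XXZ chain in a tilted boundary field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the open XXZ antiferromagnet with any anisotropy $\Delta>1$ and boundary fields that have both longitudinal and transverse components. We prove that the ground state converges as the length tends to infinity. We compute the limit on a family of operators spanning all local observables: each expectation value on $m$ sites is one explicit $m$-fold integral. No algebraic constraint between the two boundaries and no hypothesis on Bethe roots is used. The main analytic tool is an operator-norm form of the inversion relation. It also gives the des Cloizeaux–Gaudin lower bound for the gap of the periodic chain.

## 1. Results

Write $[x]=\sinh x$, fix $\eta>0$ and put $\Delta=\cosh\eta$. For $\mathbf b,\mathbf b'\in\mathbb R^3$ let

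$$H_L=\sum_{n=1}^{L-1}\big(\sigma^x_n\sigma^x_{n+1}+\sigma^y_n\sigma^y_{n+1}+\Delta\sigma^z_n\sigma^z_{n+1}\big)-[\eta]\,(\mathbf b\cdot\boldsymbol\sigma_1+\mathbf b'\cdot\boldsymbol\sigma_L).$$

### Previous work

For longitudinal $\mathbf b$, integral formulas for the correlation functions near site 1 were obtained by vertex operators [1] and by the Bethe ansatz [2]. They were extended to triangular, non-Hermitian boundary terms in [3]. The isotropic chain, where the field can be rotated onto the $z$-axis, is treated in [4].

For $\Delta\ne1$ and a field with a transverse component, the best results are those of Niccoli and Terras [5]. They obtain integrals for a proper subspace of the local operators, under a constraint relating $\mathbf b$ to $\mathbf b'$ and a conjecture on the ground state. In [6] they reach all local operators when the field at site 1 has one special longitudinal value.

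For unconstrained fields, the known results concern the boundary spin $\boldsymbol\sigma_1$. Pozsgay and Rákos [7] treat it by thermodynamic methods. Bargheer, Batmunkh and Ryan [8] give determinant formulas at finite $L$, and list multi-point correlators and their thermodynamic limit as open problems.

### The formula

After a rotation about the $z$-axis, a non-longitudinal field with $b_z\neq0$ has the form

$$\mathbf b=\Big(\frac1{\sinh\varphi\cosh\psi},\,0,\,\coth\varphi\tanh\psi\Big),\qquad \varphi>0,\quad\psi\ne0. \tag{1}$$

Let $(\theta,\kappa)$ be either of the two pairs

$$\theta=\psi-\varphi,\ \ \kappa(\lambda)=\frac{[\varphi+\lambda]\cosh(\psi-\lambda)}{[\varphi]\cosh\psi};\qquad \theta=\varphi-\psi+i\pi,\ \ \kappa(\lambda)=\frac{[\varphi-\lambda]\cosh(\psi+\lambda)}{[\varphi]\cosh\psi}. \tag{2}$$

Given integers $0\le x_1\le\dots\le x_m\le 2m$, put $n_k=\#\{j:x_j<k\}$ and $\bar\jmath=2m+1-j$. Define a product operator on the first $m$ sites by

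$$\mathcal O^\theta_x=\bigotimes_{j=1}^m \mathcal O\big(\theta+(2n_j-j+1)\eta,\ \theta+(2n_{\bar\jmath}-\bar\jmath)\eta\big),\qquad \mathcal O(\alpha,\beta)=\begin{pmatrix}-e^{(\beta-\alpha)/2}&-e^{-(\alpha+\beta)/2}\\ e^{(\alpha+\beta)/2}&e^{(\alpha-\beta)/2}\end{pmatrix}.$$

Finally let

$$\mathfrak p(\lambda)=\sum_{n\in\mathbb Z}\frac{\pi/\eta}{\sin\big(\pi(\lambda+i\pi n)/\eta\big)},\qquad f_x(\lambda)=\begin{cases}[\lambda]^{m+x}[\lambda+\eta]^{m-x},&x\le m,\\ [\lambda]^{3m-x}[\lambda-\eta]^{x-m},&x>m.\end{cases}$$

The function $\mathfrak p$ is odd, $i\pi$-periodic and $\eta$-antiperiodic, with residue 1 at 0.

**Theorem 1.** *Let $b_zb'_z\ne0$, and let $L\to\infty$ through the lengths with $(-1)^Lb_zb'_z<0$, for which the fields do not frustrate Néel order.*

*(a) For large $L$ the ground state $\Psi_L$ is unique, and the spectral gap is bounded below uniformly in $L$.*

*(b) For every operator $\mathcal O$ on the first $m$ sites, $\langle\mathcal O\rangle=\lim\langle\Psi_L|\mathcal O|\Psi_L\rangle$ exists. It is independent of $\mathbf b'$ and continuous in $\mathbf b$ on $\{b_z\ne0\}$.*

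*(c) For $\mathbf b$ as in (1), the operators $\mathcal O_x^\theta$, with both choices of $\theta$, span all operators on the first $m$ sites. Their expectation values are*

$$\boxed{\ \langle\mathcal O^\theta_x\rangle=2^m\int\frac{\det\Big(\dfrac{\mathfrak p^{(2k-1)}(\lambda_j)}{(2k-1)!}\Big)_{j,k=1}^m}{\prod_{i<j}[\lambda_i-\lambda_j+\eta][\lambda_i+\lambda_j]}\ \prod_{j=1}^m\frac{f_{x_j}(\lambda_j)}{\kappa(\lambda_j)}\frac{d\lambda_j}{2\pi i}\ } \tag{3}$$

*Here $\lambda_j$ runs upward along a vertical segment of length $\pi$. Its real part is $-r$ if $x_j\le m$ and $+r$ otherwise, where $0<r<\min(\varphi,|\psi|,\eta/2)$.*

The determinant cancels the zeros of $[\lambda_i+\lambda_j]$. The regime $|\Delta|\le1$, the case $b_zb_z'=0$ and frustrated lengths are not treated here.

The method also applies to the periodic chain. There, Néel order and exponential clustering for all $\Delta>1$ are known from random-cluster methods [9], and the value of the gap was calculated from the Bethe ansatz in [10]. Put

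$$\omega(y)=2[\eta]\,\mathfrak p(\eta/2+iy)>0,\qquad \omega_*=\min_{y\in\mathbb R}\omega(y).$$

**Theorem 2.** *There are constants $e_\infty$ and $c>0$ such that, for large $L$, every eigenvalue of the periodic chain has the form*

$$Le_\infty+\sum_{j=1}^n\omega(y_j)+O(n/L)+O(e^{-cL}),\qquad y_j\in\mathbb R.$$

*The number of eigenvalues with a given $n$ equals the number of Ising configurations with $n$ parallel bonds. In particular, for even $L$, two eigenvalues equal $Le_\infty+O(e^{-cL})$ and all others are at least $Le_\infty+2\omega_*-O(1/L)$.*

### Method and credit

Section 2 controls the ground state. Section 3 derives functional equations for every limit point. Sections 4–6 prove uniqueness for these equations and solve them.

Inversion relations are classical [11]; what we add is an operator-norm error bound. The functional equations are a form of the boundary qKZ equations of [12]. Characterising correlation functions by such equations follows [13]. The product covectors come from the vertex–face transformation [14, 15], and their use here was suggested by duality for the open exclusion process [16]. The shape of the integrand follows [2, 5].

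Below, $\equiv$ means equality modulo $i\pi$. The constants $c,C,r>0$ are independent of $L$, and $r$ is small.

## 2. The inversion relation in operator norm

Let

$$R(u)=\begin{pmatrix}[u+\eta]&&&\\&[u]&[\eta]&\\&[\eta]&[u]&\\&&&[u+\eta]\end{pmatrix},\qquad T(u)=R_{01}(u)\cdots R_{0L}(u),\qquad \hat T(u)=R_{0L}(u)\cdots R_{01}(u),$$

$$K(u)=\cosh u+b_z[u]\,\sigma^z+[u]\cosh u\,(b_x\sigma^x+b_y\sigma^y).$$

The product $\delta(u)=K(u)K(-u)$ is a scalar, positive on $i\mathbb R$ when $b_z\ne0$. Define $K'$ and $\delta'$ in the same way from $\mathbf b'$, and put

$$t(u)=\operatorname{tr}_0K'_0(-u-\eta)\,\hat T(u)\,K_0(-u)\,T(u).$$

We use the following standard facts.

**Transfer matrix** [17]. The $t(u)$ commute and are Hermitian for real $u$. They satisfy $t(u+i\pi)=t(-u-\eta)=t(u)$. The operator $t(0)$ is a scalar, and $H_L=[\eta]\,t'(0)/t(0)$ up to a field-independent constant.

**Fusion** [18]. Put

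$$d(u)=\frac{[2\eta+2u][2\eta-2u]}{[\eta+2u][\eta-2u]}\,\delta(u)\delta'(u)\,\big([\eta+u][\eta-u]\big)^{2L}.$$

Then $[\eta+2u][\eta-2u]\,\big(t(u)t(-u)-d(u)\big)$ is, up to sign, the double-row transfer matrix with auxiliary space $\mathrm{Sym}^2\mathbb C^2$. It is bilinear in the entries of the fusions of $T$ and of $\hat T$ at $(u,u-\eta)$. The coefficients are Laurent polynomials in $e^u,e^\eta$ that do not depend on $L$.

Let $\Pi$ be the flip of $\mathbb C^2\otimes\mathbb C^2$, and let $\Pi_+=(1+\Pi)/2$. Subscripts on $T$ label auxiliary spaces.

**Lemma 3.** *Let $M(u)$ be an auxiliary-space entry of $\Pi_+T_1(u)T_2(u-\eta)\big/([\eta+u][\eta-u])^L$. For $|\operatorname{Re}u|\le\eta/2$,*

$$\|M(u)\|\le C\min\Big(\Big|\tan\frac{\pi u}{2\eta}\Big|,\ \frac{|[u]|}{[\eta/2]}\Big)^L .$$

*The same holds for $\hat T$. The constant $C$ grows at most exponentially as $\eta\to\infty$.*

*Proof.* The matrix $\Pi R(\eta)$ has image $\mathrm{Sym}^2\mathbb C^2$, kills the antisymmetric vector, and intertwines $T_1(u)T_2(u-\eta)$ with $T_1(u-\eta)T_2(u)$. So it suffices to treat the restriction of the latter to $\mathrm{Sym}^2\mathbb C^2$.

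Use the basis $|+\rangle={\uparrow\uparrow}$, $|0\rangle=({\uparrow\downarrow}+{\downarrow\uparrow})/\sqrt{2\Delta}$, $|-\rangle={\downarrow\downarrow}$, and declare it orthonormal. Each site contributes a factor $[u]\mathcal R(u)$. The matrix $\mathcal R(u)$ multiplies $|{+}{\uparrow}\rangle$ and $|{-}{\downarrow}\rangle$ by $[u+\eta]$. On the pairs $(|{+}{\downarrow}\rangle,|0{\uparrow}\rangle)$ and $(|{-}{\uparrow}\rangle,|0{\downarrow}\rangle)$ it acts by

$$\begin{pmatrix}[u-\eta]&\gamma\\ \gamma&[u]\end{pmatrix},\qquad\gamma=\sqrt{[\eta][2\eta]}.$$

On $\operatorname{Re}u=\eta/2$ we have $[u-\eta]=-\overline{[u]}$ and $|[u]|^2+\gamma^2=|[u+\eta]|^2$. Hence $[u]\mathcal R(u)/([\eta+u][\eta-u])$ is unitary on this line, and the entries of the product over sites have norm at most 1.

Transposing the spin space and conjugating by $\sigma^y$ sends $\mathcal R(u)$ to $-\mathcal R(-u)$. So the same bound holds on $\operatorname{Re}u=-\eta/2$.

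The entries are holomorphic in the strip, have $i\pi$-periodic norm, and are divisible by $[u]^L$. The map $u\mapsto\tan(\pi u/2\eta)$ sends the strip onto the unit disc, so the Schwarz lemma gives the first bound. The maximum principle applied to $M/[u]^L$ gives the second. ∎

Combining the lemma with fusion and periodicity gives

$$t(u)t(-u)=d(u)\,\big(1+Y(u)\big),\qquad\|Y(u)\|\le Ce^{-cL}\quad\text{for }|\operatorname{Re}u|\le r. \tag{4}$$

Let $\Sigma$ be the cylinder $\{-\eta\le\operatorname{Re}u\le0\}/i\pi\mathbb Z$. By (4), every eigenvalue $\tau(u)$ of $t(u)$ satisfies $|\tau|^2=d\,(1+O(e^{-cL}))$ on $i\mathbb R$, and has no zero within distance $r$ of $\partial\Sigma$.

**Proposition 4.** *Theorem 1(a) holds, locally uniformly in the fields. The ground-state eigenvalue $\tau_0$ has no zeros in $\Sigma$.*

*Proof.* By the argument principle and $t(-u-\eta)=t(u)$, the operator

$$\mathcal N=\frac1{\pi i}\int_0^{i\pi}t(u)^{-1}t'(u)\,du$$

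acts on each joint eigenvector as the number of zeros of its eigenvalue in $\Sigma$.

Move the fields linearly to $(0,0,\operatorname{sgn}b_z)$ and $(0,0,\operatorname{sgn}b'_z)$, and then let $\eta\to\infty$. For all sufficiently large $L$, we have $\|Y\|<1$ on $i\mathbb R$ along this entire path. This follows from the first bound of Lemma 3 for bounded $\eta$, and from the second for large $\eta$. Thus $\mathcal N$ varies continuously and has integer spectrum, so its multiplicities are constant.

At the end of the path, $R(u)/[u+\eta]\to\Pi\,e^{u(\sigma^z\otimes\sigma^z-1)/2}$. Up to a $u$-independent factor, $t(u)$ therefore tends to $\exp\big(u(H_I+L+1)\big)$, where

$$H_I=\sum_{n<L}\sigma^z_n\sigma^z_{n+1}-\operatorname{sgn}(b_z)\,\sigma^z_1-\operatorname{sgn}(b'_z)\,\sigma^z_L .$$

So $\mathcal N\to H_I+L+1$. Under our parity condition this operator has a one-dimensional kernel. Hence exactly one joint eigenvector has a zero-free eigenvalue $\tau_0$.

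Let $\tau$ be the eigenvalue of any other joint eigenvector, with zeros $u_j\in\Sigma$. Let $g_\Sigma$ be the Green function of $\Sigma$. Then

$$\log|\tau/\tau_0|=h-\sum_jg_\Sigma(\cdot,u_j),$$

with $h$ harmonic. By (4) and Cauchy's estimates, the boundary values of $h$ are exponentially small in $C^2$. The energy difference is therefore

$$[\eta]\sum_j\big(-\partial_{\operatorname{Re}u}\,g_\Sigma(0,u_j)\big)+O(e^{-cL}).$$

Each summand is a value of the Poisson kernel. It is bounded below because $u_j$ is at distance at least $r$ from $\partial\Sigma$. ∎

*Proof of Theorem 2.* Now take $t(u)=\operatorname{tr}_0T(u)$. This is a commuting family with $t(u)^\dagger=(-1)^Lt(-\bar u-\eta)$, and the Hamiltonian is $2[\eta]\,t(0)^{-1}t'(0)-L\Delta$. The antisymmetric vector is an eigenvector of $T_1(u)T_2(u-\eta)$ with eigenvalue $([u+\eta][u-\eta])^L$. Lemma 3 thus gives

$$t(u)t(u-\eta)=([u+\eta][u-\eta])^L\,(1+Y),\qquad\|Y\|\le C\,|\tan(\pi u/2\eta)|^L,\qquad |\operatorname{Re}u|\le\eta/2.$$

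A zero $u_j\in\Sigma$ of an eigenvalue forces $Y$ to have eigenvalue $-1$ at $u_j$ or at $u_j+\eta$, whichever lies in this strip. Hence $u_j=-\eta/2+iy_j+O(1/L)$.

Apply the Green representation to $\log|\tau|$. The boundary values contribute $Le_\infty+O(e^{-cL})$ to the energy. Since $-\partial_{\operatorname{Re}u}\,g_\Sigma(0,-\eta/2+iy)=\mathfrak p(\eta/2+iy)$, each zero contributes $\omega(y_j)+O(1/L)$.

The same operator $\mathcal N$ counts the zeros. As $\eta\to\infty$ it tends to $\sum_n(1+\sigma^z_n\sigma^z_{n+1})/2$, which gives the multiplicities. ∎

## 3. Functional equations in the limit

We return to the open chain. Put

$$N=2m,\qquad \xi=u+\eta/2,\qquad \xi_j=u_j+\eta/2,\qquad \hat\xi=\eta-\xi,$$

so that $\hat\xi$ corresponds to $-u$. Let $|\varepsilon\rangle={\uparrow\downarrow}-{\downarrow\uparrow}$ and $\check R(x)=\Pi R(x)/[x+\eta]$. The only poles of $\check R$ are at $x\equiv-\eta$. We write $\check R_k$ for its action on factors $k,k+1$.

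Call $z\in\mathbb C^N$ *paired* if it is an arrangement of $\pm\xi_1,\dots,\pm\xi_m$. Paired points form a finite union of linear subspaces. We consider functions that are meromorphic on each of these subspaces and satisfy

$$G(\dots,z_{k+1},z_k,\dots)=\check R_k(z_k-z_{k+1})\,G(z). \tag{E}$$

Interchanging two equal entries acts by a conjugate of $\check R(0)=1$. So the values on different subspaces agree at regular points of their intersection. The *polystrip* is the set where $|\operatorname{Re}\xi_j|<\eta/2$ for all $j$.

Let $\chi(-\xi,\xi)=(-1)^L[2u]\,K'_1(u+\eta)|\varepsilon\rangle$. The tensor products $\bigotimes_j\chi(-\xi_j,\xi_j)$ extend uniquely to a solution $\chi(z)$ of (E). There are two consistency conditions. The first, $\check R(-2\xi)\chi(-\xi,\xi)=\chi(\xi,-\xi)$, is a direct check. The second, for the exchange of two pairs, is the reflection equation for $K'$ in crossed form.

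Define

$$\mathbf G(z)=T_1(z_1-\tfrac\eta2)\cdots T_N(z_N-\tfrac\eta2)\,\chi(z),\qquad G_L(z)=\frac{\langle\Psi_L|\mathbf G(z)|\Psi_L\rangle}{\prod_j\tau_0(u_j)}\in(\mathbb C^2)^{\otimes N},$$

and put $G_L=1$ for $m=0$. Both functions satisfy (E), by the Yang–Baxter equation. Also $\mathbf G(z,z')=\mathbf G(z)\mathbf G(z')$ when $z$ and $z'$ are each paired.

The crossing symmetry $\sigma^y_0R^{t_0}(u)\sigma_0^y=-R(-u-\eta)$ gives, for any matrix $X$,

$$\langle\varepsilon|X_2\,\mathbf G(-\xi,\xi)=[2u]\operatorname{tr}_0K'_0(-u-\eta)\hat T(u)X_0T(u). \tag{5}$$

Let $\mathbf w$ denote a paired sequence of length $N-2$. Since $\langle\varepsilon|K_1(u)=\langle\varepsilon|K_2(-u)$, equation (5) shows that $G=G_L$ satisfies

$$\langle\varepsilon|_{12}K_1(u)\,G(-\xi,\xi,\mathbf w)=[2u]\,G(\mathbf w). \tag{C}$$

The same holds for a pair at the right end.

The third equation will hold only in the limit. With $V(u)=\prod_{w\in\mathbf w}[\xi-w]$, it reads

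$$V(-u)\,G(-\hat\xi,\mathbf w,\hat\xi)=-V(u)\,\frac{K_1(u)K_N(-u)}{\delta(u)}\,G(-\xi,\mathbf w,\xi). \tag{R}$$

**Proposition 5.** *Every sequence of admissible lengths has a subsequence along which all local expectation values converge and, for every $m$, $G_L\to G$ locally uniformly in the polystrip. The limit satisfies (E) and (C). The function $G(-\xi,\mathbf w,\xi)$ extends holomorphically across $\operatorname{Re}u=0$ and satisfies (R).*

*Proof.* The matrix $R(iy)/[iy+\eta]$ is unitary for real $y$. By crossing, the entries of $T(u)$ have norm at most $|[iy+\eta]|^L$ on $\partial\Sigma$, where $y=\operatorname{Im}u$. By (4), $\mathbf G(-\xi,\xi)/\tau_0(u)$ is bounded on $\partial\Sigma$ uniformly in $L$. Since $\tau_0$ has no zeros, it is bounded throughout $\Sigma$. Multiplicativity, (E) and Montel's theorem now give the subsequence.

To prove (R), take $\operatorname{Re}u=0$ and $\mathbf w$ in the polystrip. Write $\approx$ for equality up to $O(e^{-cL})$. The middle factors of $\mathbf G(-\hat\xi,\hat\xi,-\xi,\xi)$ are $T_2(-u)T_3(-u-\eta)$. Lemma 3 and (E) therefore give

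$$G_L(-\hat\xi,\hat\xi,-\xi,\mathbf w,\xi)\approx|\varepsilon\rangle_{23}\,Z$$

for some vector $Z$ in the other $N$ factors.

Next use $R_{13}(x+\eta)R_{23}(x)|\varepsilon\rangle_{12}=[x][x+2\eta]\,|\varepsilon\rangle_{12}$. It shows that moving the singlet past an entry $w$ multiplies it by $[\xi+w]/[w-\hat\xi]$. Hence

$$G_L(-\hat\xi,\mathbf w,\hat\xi,-\xi,\xi)\approx\frac{V(u)}{V(-u)}\,|\varepsilon\rangle_{N,N+1}\,Z.$$

Apply (C) to the first pair in the first of these two formulas, and to the last pair in the second:

$$[2u]\,G_L(-\xi,\mathbf w,\xi)\approx K_1(-u)Z,\qquad[2u]\,G_L(-\hat\xi,\mathbf w,\hat\xi)\approx-\frac{V(u)}{V(-u)}K_N(-u)Z.$$

Eliminating $Z$ shows that the difference of the two sides of (R) tends to zero almost everywhere on $i\mathbb R$. The two sides are uniformly bounded and holomorphic on opposite sides of this line. By Cauchy's formula, their limits are analytic continuations of each other. ∎

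The function $G$ determines the local expectation values. Put $z^\natural=(-\xi_1,\dots,-\xi_m,\xi_m,\dots,\xi_1)$. For an $m$-site operator $\mathcal O$, define the covector

$$\langle\mathcal O|=\Big(\prod_{j=1}^m\langle\varepsilon|_{j\bar\jmath}\Big)\,\mathcal O,$$

where site $j$ of $\mathcal O$ acts on factor $\bar\jmath$.

**Lemma 6.** *Let $\langle\mathcal O\rangle$ be the limit along the subsequence. As $u=(u_1,\dots,u_m)\to0$ through generic points of the polystrip,*

$$\prod_{i<j}\frac{[\eta]}{u_i+u_j}\ \prod_j\frac1{2u_j}\ \langle\mathcal O|\,G(z^\natural)\longrightarrow\langle\mathcal O\rangle. \tag{6}$$

*Proof.* As in (5),

$$\langle X|\,\mathbf G(z^\natural)=\operatorname{tr}_{\rm aux}\Lambda(u)\,\hat{\mathbf T}\,X\,T_m(u_m)\cdots T_1(u_1),\qquad\hat{\mathbf T}=\hat T_1(u_1)\cdots\hat T_m(u_m).$$

Here $\Lambda(u)$ acts on $m$ auxiliary spaces and does not depend on $L$.

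Up to a scalar, $\hat{\mathbf T}$ is a cyclic shift times a product of $mL$ nearest-neighbour matrices $\check R(u_j)=1+O(u)$. The shift sends auxiliary space $j$ to site $j$. Expand $\hat{\mathbf T}\mathcal O\hat{\mathbf T}^{-1}$ in $u$ as a sum of nested commutators. For $k\le L-m$, the terms of degree $k$ act only on sites $1,\dots,m+k$ and do not depend on $L$. Cauchy's estimate on a chain of length $m+k$ bounds them by $C(C|u|)^k\|\mathcal O\|$.

Let $\mathcal O_L(u)$ be the Taylor polynomial of degree $L-m$. Then $\|\mathcal O_L(u)-\mathcal O\|\le C|u|\,\|\mathcal O\|$. The remainder is $O(C^L|u|^{L-m})$, while $|\tau_0|\ge c^L$ in $\Sigma$. So for fixed small generic $u$,

$$\langle\mathcal OX|\,\mathbf G(z^\natural)=\mathcal O_L(u)\,\langle X|\,\mathbf G(z^\natural)+o\Big(\prod_j|\tau_0(u_j)|\Big). \tag{7}$$

By (E) and (5), there is a matrix $X_0(u)$ with $\langle X_0|\mathbf G(z^\natural)=\prod_j[2u_j]\,t(u_j)$. It is computed recursively from

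$$\mathbf G(-\xi_1,\xi_1,\mathbf w)=\check R_2(w_1-\xi_1)\cdots\check R_{N-1}(w_{N-2}-\xi_1)\,\mathbf G(-\xi_1,\mathbf w,\xi_1).$$

The last $m-1$ factors are $1+O(u)$. The first $m-1$ are $-\frac{[\eta]}{u_1+u_j}\big(|\varepsilon\rangle\langle\varepsilon|+O(u)\big)$ for $j=2,\dots,m$. Using $\langle\varepsilon|_{12}\langle\varepsilon|_{34}|\varepsilon\rangle_{23}=-\langle\varepsilon|_{14}$, we get

$$X_0=\prod_{i<j}\frac{[\eta]}{u_i+u_j}\ \hat X,\qquad\hat X=1+O(u).$$

Apply (7) with $X=X_0$ and with $\mathcal O\hat X^{-1}$ in place of $\mathcal O$. Let $L\to\infty$, and then $u\to0$. ∎

## 4. Two invariant spaces of covectors

Assume (1). Let $g(x)=e^{x\sigma^z/2}$, and from now on replace $G$ by $\bigotimes_kg(-z_k-\eta/2)\,G$. The new $G$ is $i\pi$-periodic in each $\xi_j$. Equations (E), (C) and (R) keep their form under the substitutions

$$\check R(x)\to1+\frac{[x]}{[x+\eta]}E,\qquad \langle\varepsilon|\to\langle s|,\qquad K_1(u)\to\mathsf K_1(u),\qquad K_N(-u)\to\mathsf K^R_N(u),$$

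where

$$s=e^{-\eta/2}{\uparrow\downarrow}-e^{\eta/2}{\downarrow\uparrow},\quad E=-|s\rangle\langle s|,\quad\mathsf K(u)=g(-u)K(u)g(-u),\quad\mathsf K^R(u)=g(-\eta)\mathsf K(-u)g(\eta).$$

We keep the symbol $\check R$ for the new matrix. Explicitly,

$$\mathsf K(u)=\cosh^2u-b_z[u]^2+[u]\cosh u\,\big((b_z-1)\sigma^z+b_x\sigma^x\big).$$

Let $v(\theta)=(e^{\theta/2},e^{-\theta/2})$, a row vector. Let $\theta$ be one of the values in (2) and $\bar\theta$ the other; the bar is not complex conjugation. Then

$$\begin{aligned}v(\theta)\,\mathsf K(u)&=\kappa(u)\,v(\theta),&v(\theta+\eta)\,\mathsf K^R(u)&=\kappa(-u)\,v(\theta+\eta),\\ v(\bar\theta)\,\mathsf K(u)&=\kappa(-u)\,v(\bar\theta),&v(\bar\theta+\eta)\,\mathsf K^R(u)&=\kappa(u)\,v(\bar\theta+\eta).\end{aligned} \tag{8}$$

Moreover

$$\kappa(u)=\nu\,[u-p_1][u-p_2],\qquad Q=p_1+p_2,\qquad\bar\theta=\theta-2Q,\qquad\delta(u)=\kappa(u)\kappa(-u), \tag{9}$$

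where $\nu\neq0$ is a constant and $(p_1,p_2)=\pm(-\varphi,\ \psi-i\pi/2)$.

For the induction below we allow any *boundary datum* $(\theta,p_1,p_2)$ with $\theta\in\mathbb C$, $p_1\in\mathbb R$ and $\operatorname{Im}p_2=\pm\pi/2$. The matrices $\mathsf K,\mathsf K^R$ are then defined by (8) and (9). Note that $[Q]\neq0$, and that the datum $(\bar\theta,-p_1,-p_2)$ gives the same matrices.

Let $\mathcal S=\mathcal S^m_\theta$ be the span of the covectors

$$c_n=\bigotimes_{k=1}^Nv\big(\theta+(2n_k-k+1)\eta\big),\qquad0\le n_1\le\dots\le n_N\le m.$$

Write $1_k$ for the $k$-th unit vector.

**Lemma 7.**

1. *The $c_n$ with $n_1\le1$ and all $n_{k+1}-n_k\le1$ form a basis of $\mathcal S$. The relations $c_{n-1_k}+c_{n+1_k}=2\Delta c_n$ among allowed sequences generate all linear relations.*
2. *If $n_{k+1}=n_k$, then $c_nE_k=0$. If $n_{k+1}=n_k+1$, then $c_nE_k=c_{n+1_k}+c_{n-1_{k+1}}-2\Delta c_n$. Also $\mathcal SE_1\subset\langle s|\otimes\mathcal S^{m-1}_\theta$.*
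3. *$\mathcal S$ is spanned by the following common eigenvectors of $\mathsf K_1$ and $\mathsf K_N^R$. The middle factors are those of some $c_n$. The first factor is $v(\theta)$, or, if $n_2\ge1$, may also be $v(\bar\theta)$. The last is $v(\theta+\eta)$, or, if $n_{N-1}<m$, may also be $v(\bar\theta+\eta)$. For $m=1$, take the three products with at most one bar.*
4. *$\mathcal S_\theta^m+\mathcal S^m_{\bar\theta}$ is the whole dual of $(\mathbb C^2)^{\otimes N}$.*

*Proof.* (1) Working from left to right, the relations reduce any $c_n$ to the listed ones. These are independent: once the earlier $n_k$ are fixed, the two choices at each site give independent vectors.

(2) This is a direct computation on two sites. In the second case, both sides replace factors $k,k+1$ by $2[\eta]\langle s|$.

(3) Whenever $n_1$ can take two values, the first factor is arbitrary. The same holds for $n_N$.

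(4) For each word of length $N$ in the letters $\theta,\bar\theta$, form a product covector as follows. If position $k$ is preceded by $i$ letters $\theta$ and $j$ letters $\bar\theta$, its factor is $v(\theta+(j-i)\eta)$ or $v(\bar\theta+(i-j)\eta)$, according to its letter. These two vectors are independent, since $\operatorname{Im}(\theta-\bar\theta)=\pm\pi$. So the $2^N$ products form a basis.

A factor with letter $\bar\theta$ is a combination of the factors of $c_n$ with $n_k=j$ and $n_k=j+1$. Hence a word with at most $m$ letters $\bar\theta$ gives an element of $\mathcal S_\theta^m$. By symmetry, every other word gives an element of $\mathcal S^m_{\bar\theta}$. ∎

By parts 2 and 3, equations (E), (C) and (R) make sense for functions with values in $\mathcal S^*$. The restriction of $G$ to $\mathcal S$ satisfies them.

## 5. Uniqueness

Call a function *regular* if it is $i\pi$-periodic in each $\xi_j$ and, for some $a_0>\eta/2$, is meromorphic for $|\operatorname{Re}\xi_j|<a_0$ with poles only on the hyperplanes $\xi_i\pm\xi_j\equiv\pm\eta$, $i\ne j$.

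**Lemma 8.** *Assume (1). Let $G$ be $i\pi$-periodic, holomorphic in the polystrip, and satisfy (E). If $G(-\xi,\mathbf w,\xi)$ extends holomorphically across $\operatorname{Re}u=0$ and satisfies (R), then $G$ is regular.*

*Proof.* Equation (R) continues $G(-\xi,\mathbf w,\xi)$ up to $\operatorname{Re}\xi<3\eta/2$. Its only possible poles are at zeros of $\delta(u)$ with $\operatorname{Re}u>0$.

At $u\in i\pi\mathbb Z/2$ we have $-u\equiv u$ and $\mathsf K_1\mathsf K^R_N=\delta$, so (R) forces this function to vanish. That zero cancels the pole of $\check R(-2\xi)$.

By (E), every arrangement is therefore meromorphic on the tube where one $|\operatorname{Re}\xi_j|$ is less than $3\eta/2$ and the others are less than $\eta/2$. Its poles lie on the permitted hyperplanes or at the zeros of $\delta$ just described. Clear denominators and apply Bochner's theorem: a holomorphic function on a connected tube extends to the convex hull. The convex hull contains a neighbourhood of the closed polystrip, and the poles from $\delta$ avoid a smaller such neighbourhood. ∎

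**Proposition 9.** *Take a boundary datum with $p_1\notin\eta\mathbb Z$, and let $m\ge1$. Let $D$ be a regular $\mathcal S^*$-valued solution of (E) and (R) such that*

$$E_1\mathsf K_1(u)\,D(-\xi,\xi,\mathbf w)=0. \tag{10}$$

*Then $D=0$.*

*Proof.* We use induction on $m$. We show that $D$ is entire in one variable, and then that it has too many zeros. A pole along a hyperplane is absent as soon as it is absent at generic points of that hyperplane.

**Step 1: the poles of $\check R$ cancel.** Write $\mathbf w=(w,\dots,-w)$ and work near a generic point of $\xi\equiv w$. By periodicity we may use the local coordinate $\zeta=\xi-w$. Suppose all arrangements of $(\pm\xi,\mathbf w)$ are holomorphic there. We claim that all arrangements of $(\pm\hat\xi,\mathbf w)$, defined through (R) and (E), are holomorphic too.

Let $Z=D(-\hat\xi,w,\dots,-w,\hat\xi)$. Since $V(u)=O(\zeta)$, (R) gives $Z=O(\zeta)$. At $\zeta=0$ we have

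$$D(-\xi,w,\dots,-w,\xi)=D(-\xi,\xi,\dots,-w,w),$$

so (10) gives $E_1Z=O(\zeta^2)$.

The only entries of the argument of $Z$ that differ by $\eta$ are the first two and the last two. The corresponding matrices $\check R_1$ and $\check R_{N-1}$ have simple poles, and the residue of $\check R_1$ is a multiple of $E_1$. Thus $\check R_1Z=O(\zeta)$, and both $\check R_{N-1}Z$ and $\check R_{N-1}\check R_1Z$ are holomorphic. All other arrangements follow from these four by nonsingular exchanges. This proves the claim.

Every permitted polar hyperplane has the form $\hat\xi+w\equiv\eta$, that is, $\xi\equiv w$. Hence $D$ is holomorphic for $|\operatorname{Re}\xi_j|<a_0$.

**Step 2: the boundary poles cancel.** Suppose all arrangements are holomorphic for $|\operatorname{Re}\xi_1|<a$, where $a\geq a_0$, and $|\operatorname{Re}\xi_j|<a_0$ for $j>1$. Use (R) and (E) to continue them to $|\operatorname{Re}\xi_1|<a+\eta$.

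At the new points, $\operatorname{Re}\hat\xi\ge a$. So $V(-u)\ne0$ and $\check R(-2\hat\xi)$ is finite. Step 1 removes the other poles of $\check R$. What remains are the zeros $u_*$ of $\delta$ with $\operatorname{Re}u_*<0$, and these zeros are simple.

Consider $u_*=-p_1$ and put $\xi_*=u_*+\eta/2$. By (8) and Lemma 7(3), the residue in (R) vanishes if

$$D^\flat(\mathbf w)=v(\theta)_1\,v(\bar\theta+\eta)_N\,D(-\xi_*,\mathbf w,\xi_*)$$

vanishes on $\mathcal S^{m-1}_{\theta-\eta}$.

Put $A=v(\theta)\otimes v(\bar\theta+\eta)$ and $B=v(\bar\theta)\otimes v(\theta+\eta)$. Direct computation gives $A-B=2[Q]\langle s|$ and

$$\begin{aligned}[Q][x+\eta]\,A\check R(x)&=[\eta][Q+x]\,A+[x][Q-\eta]\,B,\\ [Q][x+\eta]\,B\check R(x)&=[\eta][Q-x]\,B+[x][Q+\eta]\,A.\end{aligned} \tag{11}$$

If $m=1$, then $\langle s|\mathsf K_1(u_*)$ is a nonzero multiple of $A$. So $D^\flat=0$ by (10).

Let $m>1$. The function $D^\flat$ is holomorphic and satisfies (E). We show that it satisfies (R) and (10) for the datum $(\theta-\eta,\ p_1-\eta,\ p_2)$, whose objects we mark with $\flat$. Put

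$$x=u-p_1,\qquad y=u+p_1,\qquad\varrho(u)=\frac{\kappa(u)}{\kappa^\flat(u)}=\frac{[x]}{[x+\eta]}.$$

For every row vector $c$ we claim

$$\begin{aligned}(v(\theta)\otimes c)\,\check R(x)\mathsf K_1(u)\check R(y)&=\varrho(u)\ v(\theta)\otimes c\,\mathsf K^\flat(u),\\ (c\otimes v(\bar\theta+\eta))\,\check R(x)\mathsf K^R_2(u)\check R(y)&=\varrho(u)\ c\,\mathsf K^{R\flat}(u)\otimes v(\bar\theta+\eta).\end{aligned} \tag{12}$$

It suffices to check each line on two vectors $c$.

- Take $c=v(\theta-\eta)$ in the first line and $c=v(\bar\theta+2\eta)$ in the second. The covector is killed by $E$, and both sides multiply it by $\kappa(u)$.
- Choose $c$ so that the covector is $A$. In both lines, the middle matrix multiplies $A$ by $\kappa(u)=\nu[x][y-Q]$ and $B$ by $\kappa(-u)=\nu[y][x+Q]$. By (11), the coefficient of $B$ in the result vanishes. The coefficient of $A$ is $\nu[x][x+Q][y-\eta]/[x+\eta]=\varrho(u)\kappa^\flat(-u)$.

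This proves (12). Its left sides are the matrices that reflect the entries in positions $2$ and $N-1$: move the entry to the end, reflect it, and move it back.

Now $V(u)=V^\flat(u)\,[y][x+\eta]$ and $\delta(u)=\varrho(u)\varrho(-u)\delta^\flat(u)$. Also $[y][x+\eta]\varrho(u)=[x][y]$ is even in $u$. So all extra scalar factors cancel, and (R) for $D$ gives (R) for $D^\flat$.

For (10), use the identity $E_2\check R_1(x)\check R_2(x+\eta)=\frac{[x]}{[x+\eta]}E_2E_1$, which follows from $E_2^2=-2\Delta E_2$ and $E_2E_1E_2=E_2$. Together with (E) it gives

$$E_2\,\check R_1(x)\mathsf K_1(u)\check R_1(y)\,D(-\xi_*,-\xi,\xi,\dots)=\frac{[x]}{[x+\eta]}\,E_2E_1\mathsf K_1(u)\,D(-\xi,\xi,-\xi_*,\dots)=0.$$

By (12), this is (10) for $D^\flat$. The induction hypothesis gives $D^\flat=0$.

The case $u_*=-p_2$ is identical, with $p_2$ shifted instead of $p_1$. For $u_*=p_i$, the residue is governed by $v(\bar\theta)_1v(\theta+\eta)_ND$ on $\mathcal S^{m-1}_{\theta+\eta}$. The same argument applies, using (12) for $(\bar\theta,-p_1,-p_2)$. The new datum has $\theta+\eta$ and $p_i+\eta$ in place of $\theta$ and $p_i$.

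Thus $D$ is entire in $\xi_1$.

**Step 3: conclusion.** Fix a generic $\mathbf w$ and put $F(\xi)=D(-\xi,\mathbf w,\xi)$. Equation (E) expresses $F(-\xi)$ through $F(\xi)$, and (R) expresses $F(\xi+\eta)$ through $F(-\xi)$. Both matrices stay bounded as $\operatorname{Re}\xi\to+\infty$. So $F$ is entire, $i\pi$-periodic and of at most exponential growth. It is therefore a Laurent polynomial in $e^{2\xi}$.

At $u=0$, (R) gives $F(\eta/2)=0$, and hence $D(-\xi,\xi,\mathbf w)=O(u)$. Since $\mathsf K(0)$ is a nonzero scalar, (10) gives $E_1D(-\xi,\xi,\mathbf w)=O(u^2)$. So the zero survives the pole of $\check R_1(-2\xi)$, and $F(-\eta/2)=0$.

The function $\delta$ has no zeros in $\eta\mathbb Z$, and all subsequent exchanges are nonsingular. Hence $F(\eta/2+k\eta)=0$ for every $k\ge0$, and so $F=0$. ∎

## 6. The integral solution

Assume (1). Let $P(\lambda,u)=\mathfrak p(\lambda-u)-\mathfrak p(\lambda+u)$. It is even and $\eta$-antiperiodic in $\lambda$, odd in $u$, and invariant under $u\to-u-\eta$. Define

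$$W_n(z)=\prod_{j\le n}[\lambda_j-z+\tfrac\eta2]\prod_{j>n}[\lambda_j-z-\tfrac\eta2],\qquad U=\frac{\det\big(P(\lambda_j,u_k)\big)_{j,k=1}^m}{\prod_{i<j}[\lambda_j-\lambda_i-\eta][\lambda_i+\lambda_j]}.$$

The determinant cancels all zeros of the denominator. So the only poles of $U$ are simple ones, at $\lambda_j\in\pm u_k+\eta\mathbb Z+i\pi\mathbb Z$.

In the polystrip put

$$I_n(z)=\int_{[0,i\pi]^m}U\ \prod_{k=1}^NW_{n_k}(z_k)\ \prod_{j=1}^m\frac{d\lambda_j}{2\pi i\,\kappa(\lambda_j)},\qquad c_n\cdot G^{\rm int}(z)=\frac{(-2)^m\,I_n(z)}{\prod_{i<j}[\xi_i-\xi_j][\xi_i+\xi_j]}. \tag{13}$$

The last quotient is holomorphic and $i\pi$-periodic, and does not depend on how the pairs are labelled.

**Proposition 10.** *Formula (13) defines a regular $\mathcal S^*$-valued solution of (E), (R) and (C).*

*Proof.* **Well-definedness.** The combination $W_{n-1}+W_{n+1}-2\Delta W_n$ equals $[\eta][\lambda_n-\lambda_{n+1}+\eta]$ times a factor independent of $\lambda_n,\lambda_{n+1}$. Insert it in place of one $W_{n_k}$, as in a relation from Lemma 7(1). The integrand becomes antisymmetric in $\lambda_n,\lambda_{n+1}$, so the integral vanishes.

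**Equation (E).** By Lemma 7(1), we may assume $n_{k+1}-n_k\le1$. If $n_{k+1}=n_k$, the integrand is symmetric in $z_k,z_{k+1}$, as required.

Otherwise only $\lambda=\lambda_{n_{k+1}}$ enters asymmetrically. Put $y=\lambda-z_k$, $y'=\lambda-z_{k+1}$ and $x=z_k-z_{k+1}$. By Lemma 7(2), the $\lambda$-factor belonging to $c_nE_k$ is

$$[y+\tfrac\eta2][y'+\tfrac\eta2]+[y-\tfrac\eta2][y'-\tfrac\eta2]-2\Delta\,[y-\tfrac\eta2][y'+\tfrac\eta2]=[\eta][x+\eta].$$

So (E) reduces to the identity $[y-\frac\eta2][y'+\frac\eta2]+[x][\eta]=[y'-\frac\eta2][y+\frac\eta2]$.

**Two antisymmetries.** Take $u=u_1$, and let $\mathbf w$ be any arrangement of the other pairs. Set

$$U_-=U\prod_{w\in\mathbf w}[\lambda_1-w+\tfrac\eta2],\qquad U_+=U\prod_{w\in\mathbf w}[\lambda_m-w-\tfrac\eta2].$$

The function $U_-$ is odd under $\lambda_1\to-\eta-\lambda_1$. In the strip $-\eta\le\operatorname{Re}\lambda_1\le0$, it has no poles coming from $u_2,\dots,u_m$. Likewise $U_+$ is odd under $\lambda_m\to\eta-\lambda_m$, and has no such poles for $0\le\operatorname{Re}\lambda_m\le\eta$.

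**Equation (R).** We test on the covectors of Lemma 7(3). At $z=(-\xi,\mathbf w,\xi)$, the two end factors contribute $\prod_jh_j(u)$ to the integrand. With no bars, $h_j=[\lambda_j+u][\lambda_j-u]$.

By linearity, a first factor $v(\theta+2\alpha)$ replaces $[\lambda_1+u]$ by $[\lambda_1+u+\alpha]$. Similarly, a last factor $v(\theta+\eta+2\alpha)$ replaces $[\lambda_m-u]$ by $[\lambda_m-u+\alpha]$. Taking $\alpha=-Q$, a barred first factor and a barred last factor give, respectively,

$$h_1=[\lambda_1+u-Q][\lambda_1-u]=\frac{\kappa(\lambda_1)-\kappa(u)}\nu,\qquad h_m=[\lambda_m+u][\lambda_m-u-Q]=\frac{\kappa(\lambda_m)-\kappa(-u)}\nu. \tag{14}$$

Move $\lambda_1$ to $\operatorname{Re}\lambda_1=-r$ if the first factor is barred. Move $\lambda_m$ to $\operatorname{Re}\lambda_m=r$ if the last factor is barred. No poles are crossed. For the other variables, $h_j$ cancels the poles at $\pm u$. The integral is now holomorphic for $|\operatorname{Re}u|<r$.

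Let $\mu$ be the eigenvalue of $\mathsf K_1\mathsf K_N^R/\delta$ on the covector. Since $U$ is odd in $u$, (R) says that the integral vanishes when $\prod_jh_j(u)$ is replaced by

$$\prod_jh_j(-u)-\mu\prod_jh_j(u).$$

Omitting the unbarred $h_j$ and powers of $\nu$, this difference is as follows.

| Barred factors | $\mu$ | Difference |
|---|---|---|
| none | $1$ | $0$ |
| first | $\kappa(-u)/\kappa(u)$ | $(1-\mu)\,\kappa(\lambda_1)$ |
| last | $\kappa(u)/\kappa(-u)$ | $(1-\mu)\,\kappa(\lambda_m)$ |
| both | $1$ | $(\kappa(-u)-\kappa(u))\,(\kappa(\lambda_1)-\kappa(\lambda_m))$ |

In a term containing $\kappa(\lambda_1)$, the weight $1/\kappa(\lambda_1)$ cancels, and the whole dependence on $\lambda_1$ is through $U_-$. Shift this variable to $\operatorname{Re}\lambda_1=-\eta/2$. No pole is crossed, and the integral vanishes by antisymmetry. Terms containing $\kappa(\lambda_m)$ vanish in the same way, using $U_+$.

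This proves (R). Lemma 8 then gives regularity.

**Equation (C).** We have

$$\langle s|\mathsf K_1(u)=\frac{\kappa(u)A-\kappa(-u)B}{2[Q]}.$$

Tensor this with a generator of $\mathcal S_\theta^{m-1}$ and evaluate at $z=(-\xi,\xi,\mathbf w)$. As in (14), the $\lambda_1$-factors of $A$ and $B$ are $(\kappa(\lambda_1)-\kappa(-u))/\nu$ and $(\kappa(\lambda_1)-\kappa(u))/\nu$. Since $\kappa(-u)-\kappa(u)=\nu[Q][2u]$, the combined factor is $-\frac12[2u]\,\kappa(\lambda_1)$.

So we must integrate $U_-$ over $\lambda_1$. Its poles in $-\eta<\operatorname{Re}\lambda_1<0$ are at $u$ and $-u-\eta$. By antisymmetry the two residues are equal, and the integrals over the two boundary lines are opposite. The integral therefore equals the residue at $\lambda_1=u$.

At this point the determinant reduces to its minor, and $\prod_w[\lambda_1-w+\eta/2]=V(u)$. The denominators $[\lambda_j-u-\eta][\lambda_j+u]$ cancel the $\lambda_j$-factors of the first two sites. We obtain $-\frac12[2u]V(u)$ times the integral of order $m-1$. With the normalisation in (13), this is (C). ∎

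## 7. Proof of Theorem 1

Part (a) is Proposition 4.

Assume first (1) with $\varphi\notin\eta\mathbb Z$. Let $G$ be any limit from Proposition 5. Its restriction to $\mathcal S^m_\theta$ is regular by Lemma 8. Suppose it agrees with $G^{\rm int}$ at order $m-1$. Then (C) and Lemma 7(2) show that the difference at order $m$ satisfies (10), so it vanishes by Proposition 9. Both functions equal 1 at order 0. Hence $G=G^{\rm int}$ on $\mathcal S_\theta^m$ for all $m$ and both values of $\theta$.

At $z=z^\natural$ and $u=0$, the change of gauge in Section 4 carries $\langle\mathcal O^\theta_x|$ to $c_n$. Lemma 7(4) therefore gives the spanning statement. Equations (6) and (13) give

$$\langle\mathcal O_x^\theta\rangle=\lim_{u\to0}\frac{(-1)^m\,I_n(z^\natural)}{\prod_ju_j\ \prod_{i<j}(u_i^2-u_j^2)}. \tag{15}$$

If $x_j\le m$, the integrand contains $\prod_k[\lambda_j-u_k]$, so $\lambda_j$ can be moved to real part $-r$. If $x_j>m$, it contains $\prod_k[\lambda_j+u_k]$, so $\lambda_j$ can be moved to real part $r$.

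On these contours $\prod_kW_{n_k}(z^\natural_k)\to\prod_jf_{x_j}(\lambda_j)$. Taylor expansion gives

$$\frac{\det\big(P(\lambda_j,u_k)\big)}{\prod_ju_j\ \prod_{i<j}(u_j^2-u_i^2)}\longrightarrow(-2)^m\det\Big(\frac{\mathfrak p^{(2k-1)}(\lambda_j)}{(2k-1)!}\Big).$$

Substituting in (15) yields (3). All subsequential limits thus coincide, so the limit exists and is independent of $\mathbf b'$.

Finally, the uniform gap of Proposition 4 and first-order perturbation theory show that $\mathbf b\mapsto\langle\Psi_L|\mathcal O|\Psi_L\rangle$ is locally Lipschitz, uniformly in $L$. The fields treated so far, together with their rotations about the $z$-axis, are dense in $\{b_z\ne0\}$. This proves (b). Both sides of (3) are continuous in $\varphi$, so (c) also holds for $\varphi\in\eta\mathbb Z$. ∎
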